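\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\ph{\varphi}
\newcommand\pa{\partial}
\newcommand\na{\nabla}
\newcommand\de{\delta}
\newcommand\ep{\varepsilon}
\newcommand\Rbb{\mathbb{R}}
\newcommand\Acal{\mathcal{A}}
\newcommand\Alin{\mathcal{A}^{\mathrm{lin}}}
\newcommand\Ccal{\mathcal{C}}
\newcommand\Lcal{\mathcal{L}}
\newcommand\Ocal{\mathcal{O}}
\newcommand\Rcal{\mathcal{R}}
\DeclareMathOperator{\divop}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the existence theorem of elastostatics\\ in a Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

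\begin{abstract}
We give a short proof of the theorem of Grubic, LeFloch and Mardare according to which a clamped elastic body in a Riemannian manifold has a locally unique, injective equilibrium under small loads. The proof uses neither the theory of substitution operators in Sobolev spaces, nor the Korn inequality of Chen and Jost, nor the topological degree. Beyond elementary analysis and geometry, it needs only $L^p$ regularity for linear elliptic systems. We also show by examples that two hypotheses of the published statement are insufficient, and we correct them. The conclusions, including the explicit bound on the loads, are unchanged.

\medskip\noindent{\bf R\'esum\'e.}
Nous donnons une d\'emonstration courte du th\'eor\`eme d'existence de Grubic, LeFloch et Mardare pour un corps \'elastique encastr\'e dans une vari\'et\'e riemannienne. Nous corrigeons deux de ses hypoth\`eses, dont des exemples montrent l'insuffisance.
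\end{abstract}

\section{Introduction}
\label{s1}

This paper is concerned with the equilibrium of an elastic body $M$ immersed in a Riemannian manifold $(N,\hat g)$ and clamped along its boundary. In the model of Grubic, LeFloch and Mardare \cite{GLM}, the deformation $\ph:M\to N$ satisfies
\begin{equation}
\label{bvp}
-\divop T[\ph]=f[\ph] \ \text{ in } \mathrm{int}\,M,\qquad \ph=\ph_0 \ \text{ on } \pa M,
\end{equation}
where $\ph_0$ is a stress-free reference deformation, $T[\ph]$ is the stress, $f[\ph]$ is the body force, and the divergence is that of the unknown metric $\ph^*\hat g$. Their main result \cite[Theorem 9.2]{GLM} has three parts. The operator of the problem is differentiable, with invertible derivative at $\ph_0$; a locally unique solution exists under an explicit bound on $f[\ph_0]$; and this solution is injective for small loads. We reprove all three parts, in every dimension $n$ and for all Sobolev exponents with $(m+1)p>n$.

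Perturbation theorems of this kind are classical in Euclidean space; see, for instance, \cite{ciarlet,valent}, or \cite[Theorem 4.4]{BS}. In a Riemannian manifold, the only proof known to us is that of \cite{GLM}, also presented in \cite{mardare}. Besides elliptic regularity, it rests on three substantial results: the differentiability of substitution operators in Sobolev algebras (cf.~\cite{valent}), the Korn inequality of Chen and Jost \cite{CJ}, and an injectivity theorem proved in $\Rbb^n$ by degree theory \cite[Theorem 5.5-2]{ciarlet}. We keep the outline of that proof, including its contraction, and replace each of these three results by a few lines of direct argument. No result of \cite{GLM} is used.

The paper is organized as follows. Section \ref{s2} fixes the notation and states the elliptic regularity theorem that we quote. Some result of this type is unavoidable, since the invertibility asserted by the main theorem implies the $L^p$ estimate for the system of linearized elasticity.

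In Section \ref{s3}, we write $\divop T$ as a \emph{bilinear} expression in the metric and the second Piola--Kirchhoff stress. The linearization can then be read off, because the stress vanishes at $\ph_0$. Differentiability reduces to H\"older's inequality and to composition of continuous functions. The choice of Lebesgue exponents is the one familiar from Moser's estimates \cite{moser}.

In Section \ref{s4}, we invert the linearized operator. Korn's inequality is obtained from two integrations by parts, with no compactness argument and no assumption on the curvature. The first uses an identity of Chru\'sciel and Delay (\cite[Proposition D.2]{CD1}, \cite[Proposition 5.1]{CD2}), with a weight free of critical points, as is customary for Carleman estimates. The second is the classical Bochner--Yano formula, used for the same purpose in \cite{ma} and, under a curvature restriction, in \cite[Section 8]{GLM}.

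In Section \ref{s5}, we state and prove the main theorem. Injectivity comes from the elementary fact that embeddings are stable under $\Ccal^1$-small perturbations; cf.~\cite[Chapter 2]{hirsch}.

Finally, we stress that \cite[Theorem 9.2(a)]{GLM} does not hold exactly as printed. The bound imposed there on $f'[\ph_0]$ does not ensure invertibility, and the constitutive laws need one more derivative with respect to the displacement and its gradient. Our statement differs from the original in these two hypotheses. Section \ref{s6} contains the counterexamples, and shows that for $m\geq1$ the existence of an injective equilibrium survives without the additional derivative.

\section{Preliminaries}
\label{s2}

Throughout, $(N,\hat g)$ is a smooth oriented Riemannian manifold of dimension $n$. The integer $m\geq0$ and the exponent $1<p<\infty$ satisfy
$$
(m+1)p>n .
$$
The body $M$ is the compact closure of a connected open subset of a smooth oriented $n$-manifold $\widetilde M$, and its boundary is non-empty and of class $\Ccal^{m+2}$. The reference deformation $\ph_0\in\Ccal^{m+2}(M,N)$ is an immersion. The symbols $\langle\cdot,\cdot\rangle$, $|\cdot|$, $\na$, $\divop_0$ and $\mathrm{Ric}$ refer to the metric $g_0:=\ph_0^*\hat g$, as do all integrals and Sobolev norms. In particular, $\|\xi\|_{H^1}^2=\|\xi\|_{L^2}^2+\|\na\xi\|_{L^2}^2$.

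Unless otherwise stated, we work in the charts $y\circ\ph_0$, where $y$ is a chart of $N$. In these charts $\ph_0$ is the identity, $g_0$ is smooth, $\pa M$ is of class $\Ccal^{m+2}$, and the Sobolev spaces defined by $\na$ are the usual ones. Passing to these charts preserves the $\Ccal^k$ and $W^{k,p}$ regularity of tensor fields for $k\leq m+1$. We set
$$
X:=W^{m+2,p}(TM)\cap W^{1,p}_0(TM),\qquad Y:=W^{m,p}(T^*M\otimes\Lambda^nM),
$$
and denote by $B_X(r)$ the open ball of $X$ with center $0$ and radius $r$. The metric $g_0$ and its volume form identify $Y$ with $W^{m,p}(TM)$. By Sobolev's embeddings, $X\subset\Ccal^1\cap H^1_0$ and $Y\subset H^{-1}$. (For the latter, $Y\subset L^2$ if $n\geq2$, while $H^1\subset\Ccal^0$ if $n=1$.)

We quote the following classical result; see \cite{ADN} and \cite[Chapter 6]{morrey}. Being local, it applies in the charts of $M$.

\begin{theorem}
\label{ADN}
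Let $U\subset\Rbb^n$ be a bounded open set of class $\Ccal^{m+2}$, and let
$$
Pv:=\pa_i(a^{ij}\pa_jv)+b^i\pa_iv+cv,
$$
with matrix coefficients $a^{ij}\in\Ccal^{m+1}(\overline U)$ and $b^i,c\in\Ccal^m(\overline U)$. Assume that $\zeta_i\zeta_j\,(a^{ij}z)\cdot z>0$ on $\overline U$ for all non-zero $\zeta,z\in\Rbb^n$. Let $x_0\in\overline U$ and $v\in H^1(U,\Rbb^n)$. If, near $x_0$, the field $v$ vanishes on $\pa U$ and $Pv$ is of class $W^{m,p}$, then $v$ is of class $W^{m+2,p}$ near $x_0$, up to the boundary.
\end{theorem}

\section{Nonlinear elasticity}
\label{s3}

We first recall the model of \cite{GLM}. A vector field $\xi$ on $M$ defines the deformation $\ph=\exp_{\ph_0}\xi$, where $\ph(x):=\exp_{\ph_0(x)}(D\ph_0(x)\xi(x))$. With it are associated the metric, the strain and the stresses
$$
g:=\ph^*\hat g,\qquad E:=\tfrac12(g-g_0),\qquad \Sigma(x,E),\qquad T[\ph]:=g\cdot\Sigma(x,E).
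$$
Here $\Sigma$ is a given law whose values are symmetric $(2,0)$-tensors times volume forms, and $\Sigma(x,0)=0$. The elasticity tensor $A:=\pa_E\Sigma(\cdot,0)$, expressed over the volume form of $g_0$, is assumed to satisfy
\begin{equation}
\label{ell}
(A:H):H\geq C_A|H|^2\quad\text{for all symmetric } H,\qquad C_A>0 .
\end{equation}
The force $f[\ph](x)$ is a given function of $(x,\ph(x),D\ph(x))$, and we write $f_0:=f[\ph_0]$.

The pair $(\ph(x),D\ph(x))$, and hence $g(x)$, is a smooth function of $x$ and $u:=(\xi(x),\na\xi(x))$. We may therefore regard $\Sigma$ and $f$ as functions of $(x,u)$, defined on an open neighborhood $\Ocal$ of the zero section of $TM\oplus T^1_1M$. We assume that
\begin{equation}
\label{reg}
\Sigma,\ \pa_u\Sigma\in\Ccal^{m+1}(\Ocal),\qquad f-f_0,\ \pa_uf\in\Ccal^m(\Ocal),\qquad f_0\in Y .
\end{equation}
The divergence in \eqref{bvp} exists only where $g$ is invertible, and there it makes no difference whether \eqref{reg} is required of $\Sigma$ or of $T$. Let $\de\in(0,\infty]$ be any radius such that $(\xi,\na\xi)$ takes its values in $\Ocal$ for all $\xi\in B_X(\de)$. Solving \eqref{bvp} means finding a zero of
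$$
\Acal[\xi]:=\divop T[\ph]+f[\ph],\qquad \ph=\exp_{\ph_0}\xi,\quad \xi\in B_X(\de).
$$

Let $S^{ik}$ be the components of $\Sigma$ over $dx^1\wedge\dots\wedge dx^n$. The divergence of this tensor density is $\pa_iS^{ik}+\Gamma^k_{il}S^{il}$, where $\Gamma^k_{il}$ are the Christoffel symbols of $g$. Lowering the index $k$ and using the symmetry of $S$, we obtain
\begin{equation}
\label{bil}
\Acal[\xi]_j=\mathcal D_j(g,S)+f_j,\qquad
\mathcal D_j(g,S):=\pa_i(g_{jk}S^{ik})-\tfrac12S^{ik}\pa_jg_{ik}.
\end{equation}
The operator $\mathcal D$ is bilinear. It does not involve $g^{-1}$, so \eqref{bil} defines $\Acal$ on the whole of $B_X(\de)$.

The operator of linearized elasticity is
$$
\Alin\xi:=\divop_0(A:e[\xi])+f'\xi,\qquad e[\xi]_{ij}:=\tfrac12(\na_i\xi_j+\na_j\xi_i),
$$
where $f'\xi=f'[\ph_0]\xi:=\pa_uf(\cdot,0)(\xi,\na\xi)$.

\begin{proposition}
\label{diff}
The mapping $\Acal:B_X(\de)\to Y$ is of class $\Ccal^1$, with $\Acal[0]=f_0$ and $\Acal'[0]=\Alin$. The tensor $A$ is of class $\Ccal^{m+1}$, and the coefficients of $f'$ are of class $\Ccal^m$.
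\end{proposition}

\begin{proof}
Cover $M$ by finitely many compact coordinate patches with Lipschitz boundary. It suffices to argue on one of them, $K$, and to ignore the boundary condition. By \eqref{reg}, \eqref{bil} and the chain rule,
\begin{equation}
\label{ql}
\Acal[\xi]-f_0=a(x,u)\,\pa u+b(x,u),\qquad\text{with } a,\ b,\ \pa_ua,\ \pa_ub \text{ of class } \Ccal^m .
\end{equation}
Put $k:=m+1$. If $\xi$ is smooth, each derivative of order at most $m$ of \eqref{ql} is a finite sum of terms
\begin{equation}
\label{term}
c(x,u)\,\pa^{\alpha_1}u\cdots\pa^{\alpha_l}u,\qquad l\geq0,\quad |\alpha_i|\geq1,\quad \textstyle\sum_i|\alpha_i|\leq k,
\end{equation}
in which $c$ and $\pa_uc$ are continuous.

The condition $kp>n$ gives $\frac1p-\frac{k-j}n\leq\frac j{kp}$ for $1\leq j\leq k$, with strict inequality if $j<k$. Hence, for $\xi\in W^{m+2,p}(K)$, Sobolev's embeddings yield
$$
u\in\Ccal^0(K),\qquad \pa^\alpha u\in W^{k-|\alpha|,p}(K)\subset L^{kp/|\alpha|}(K)\quad(1\leq|\alpha|\leq k).
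$$
By H\"older's inequality, $\pa^{\alpha_1}u\cdots\pa^{\alpha_l}u$ is then a bounded multilinear function of $\xi$ with values in $L^p(K)$. The factor $c(\cdot,u)\in\Ccal^0(K)$ is a $\Ccal^1$ function of $u\in\Ccal^0(K)$, because $\pa_uc$ is uniformly continuous on compact sets. So each term \eqref{term} is a $\Ccal^1$ function of $\xi$ with values in $L^p(K)$. By density, the formulas for the derivatives of \eqref{ql} remain valid for non-smooth $\xi$. Thus $\Acal$ is of class $\Ccal^1$.

By density again, it suffices to compute $\Acal'[0]\xi$ for smooth $\xi$. Replace $\xi$ by $t\xi$, and let a dot denote the $t$-derivative at $t=0$. Since $\dot\ph=\xi$ in our charts, $\dot g$ is the Lie derivative of $g_0$ along $\xi$. Hence $\dot E=e[\xi]$ and $\dot S=\sqrt{\det g_0}\,A:e[\xi]$. Since $\mathcal D$ is bilinear and $S=0$ at $t=0$, we get $\Acal[0]=f_0$ and
$$
\Acal'[0]\xi=\mathcal D(g_0,\dot S)+f'\xi=\Alin\xi .
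$$
The coefficients of $\dot S$ and $f'$ are $\pa_uS(\cdot,0)$ and $\pa_uf(\cdot,0)$, so the last assertion follows from \eqref{reg}.
\end{proof}

\section{Existence and regularity in linearized elasticity}
\label{s4}

We begin with Korn's inequality for clamped bodies.

\begin{lemma}
\label{korn}
There exist constants $C_0$ and $C_K$ such that, for all $\xi\in H^1_0(TM)$,
$$
\|\xi\|_{L^2}\leq C_0\|e[\xi]\|_{L^2},\qquad \|\xi\|_{H^1}\leq C_K\|e[\xi]\|_{L^2}.
$$
\end{lemma}

\begin{proof}
There is a function $w\in\Ccal^2(M)$ without critical points. This is clear if $n=1$, since $M$ is then an interval. If $n\geq2$, let $U$ be a connected, relatively compact, open neighborhood of $M$ in $\widetilde M$. A Morse function on $\widetilde M$ has finitely many critical points in $U$, and a diffeomorphism of $U$ moves them all into the non-empty open set $U\setminus M$.

Let $V:=\mathrm e^{\lambda w}\na w$. If $\lambda$ is large, there is $c>0$ such that, for every tangent vector $\xi$,
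$$
2\langle\na_\xi V,\xi\rangle+|\xi|^2\divop_0V
\geq \mathrm e^{\lambda w}\big(\lambda|\na w|^2|\xi|^2+2\na^2w(\xi,\xi)+|\xi|^2\Delta w\big)\geq c|\xi|^2 .
$$
By density, we may take $\xi$ smooth with compact support in $\mathrm{int}\,M$. Write $e=e[\xi]$. Leibniz's rule gives
$$
\divop_0\big(2\langle\xi,V\rangle\xi+|\xi|^2V\big)
=4e(\xi,V)+2\langle\xi,V\rangle\tr e+2\langle\na_\xi V,\xi\rangle+|\xi|^2\divop_0V .
$$
The left-hand side has integral zero. Hence
$c\|\xi\|_{L^2}^2\leq(4+2\sqrt n)\|V\|_{L^\infty}\|e\|_{L^2}\|\xi\|_{L^2}$, which is the first inequality.

Next, $2|e|^2=|\na\xi|^2+\na_i\xi^j\na_j\xi^i$. Integrating the last term by parts and commuting the derivatives, we find
$$
\int_M|\na\xi|^2+\int_M(\divop_0\xi)^2=2\int_M|e|^2+\int_M\mathrm{Ric}(\xi,\xi).
$$
As $\mathrm{Ric}$ is bounded, the second inequality follows from the first.
\end{proof}

From now on $C_0$ and $C_K$ denote the best constants in Lemma \ref{korn}, and $\|f'\|$ is the norm of $f'$ in $\Lcal(H^1_0,L^2)$. Since $|e[\xi]|\leq|\na\xi|$, we have $C_0^2+1\leq C_K^2$.

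\begin{proposition}
\label{lin}
Assume that $A\in\Ccal^{m+1}$ satisfies \eqref{ell} and that $f'$ has $\Ccal^m$ coefficients. Then $\Alin:X\to Y$ is an isomorphism as soon as it is injective. It is injective if
\begin{equation}
\label{small}
\|f'\|<\frac{C_A}{C_0C_K}.
\end{equation}
\end{proposition}

\begin{proof}
The bilinear form of $-\Alin$ on $H^1_0(TM)$ is
$Q(\xi,\eta):=\int_M(A:e[\xi]):e[\eta]-\int_M\langle f'\xi,\eta\rangle$, and
\begin{equation}
\label{coer}
Q(\xi,\xi)\geq C_A\|e[\xi]\|_{L^2}^2-\|f'\|\,\|\xi\|_{H^1}\|\xi\|_{L^2}.
\end{equation}
By Lemma \ref{korn}, the right-hand side is at least $(C_A-C_0C_K\|f'\|)\|e[\xi]\|_{L^2}^2$. So \eqref{small} implies injectivity.

Whatever the size of $f'$, \eqref{coer}, Lemma \ref{korn} and Young's inequality show that $Q(\xi,\xi)+\lambda\|\xi\|_{L^2}^2$ is coercive on $H^1_0$ for large $\lambda$. By the Lax--Milgram theorem, $(\Alin-\lambda)\xi=h$ has a unique weak solution $\xi\in H^1_0$ for each $h\in Y\subset H^{-1}$. In a chart, the quadratic form in Theorem \ref{ADN} is a positive multiple of $(A:H):H$, where $H$ is the symmetric part of $\zeta\otimes(g_0\cdot z)$. Since $|H|^2\geq\frac12|\zeta|^2|z|^2$, that theorem applies and gives $\xi\in X$. Thus $\Alin-\lambda:X\to Y$ is bounded and bijective, hence an isomorphism. The inclusion $X\subset Y$ is compact, and the Fredholm alternative completes the proof.
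\end{proof}

\section{Existence in nonlinear elasticity}
\label{s5}

We can now prove the main theorem.

\begin{theorem}
\label{main}
Let $M$, $\ph_0$, $m$ and $p$ be as in Section \ref{s2}, and let the constitutive laws satisfy \eqref{ell} and \eqref{reg}. Assume \eqref{small} or, more generally, that $\Alin$ is injective on $X$.

\smallskip\noindent
{\rm(a)} The mapping $\Acal:B_X(\de)\to Y$ is of class $\Ccal^1$, and $\Acal'[0]=\Alin$ is bijective with bounded inverse.

\smallskip\noindent
{\rm(b)} Let
$$
\kappa:=\|\Acal'[0]^{-1}\|_{\Lcal(Y,X)}^{-1},\qquad
\mu(r):=\sup_{\|\xi\|_X<r}\|\Acal'[\xi]-\Acal'[0]\|_{\Lcal(X,Y)},\qquad
\ep_1:=\sup_{0<r<\de}r\,(\kappa-\mu(r)).
$$
Then $\ep_1>0$. Suppose that $\|f_0\|_Y<\ep_1$, and let $\de_1\in(0,\de)$ be any number such that
\begin{equation}
\label{d1}
\|f_0\|_Y<\de_1(\kappa-\mu(\de_1)).
\end{equation}
Then $\Acal$ has exactly one zero $\xi$ in $B_X(\de_1)$, and $\ph:=\exp_{\ph_0}\xi$ solves \eqref{bvp}.

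\smallskip\noindent
{\rm(c)} If $\ph_0$ is injective and preserves orientation, there is $\ep_2\in(0,\ep_1)$ such that the deformation $\ph$ of {\rm(b)} has the same two properties whenever $\|f_0\|_Y<\ep_2$.
\end{theorem}

\begin{proof}
(a) Combine Propositions \ref{diff} and \ref{lin}.

(b) By (a), $\mu(r)\to0$ as $r\to0$, so $\ep_1>0$. The remainder $\Rcal[\xi]:=\Acal[\xi]-f_0-\Alin\xi$ vanishes at $0$. By the mean value inequality, it is $\mu(\de_1)$-Lipschitz on the closure of $B_X(\de_1)$. On this closed ball, the mapping
$$
\Phi[\xi]:=-(\Alin)^{-1}(f_0+\Rcal[\xi])
$$
therefore has Lipschitz constant at most $\mu(\de_1)/\kappa<1$, and
$$
\|\Phi[\xi]\|_X\leq\kappa^{-1}\big(\|f_0\|_Y+\mu(\de_1)\de_1\big)<\de_1,
$$
both by \eqref{d1}. So $\Phi$ has a unique fixed point there, which lies in the open ball. The fixed points of $\Phi$ are the zeros of $\Acal$.

(c) We claim that $\exp_{\ph_0}\xi$ is injective and preserves orientation for all $\xi$ in some ball $B_X(\de_2)$. If $\xi_k\to0$ in $X$, then $\ph_k:=\exp_{\ph_0}\xi_k\to\ph_0$ in $\Ccal^1$, so $\det D\ph_k>0$ on $M$ for large $k$. Suppose that $\ph_k(x_k)=\ph_k(y_k)$ with $x_k\neq y_k$ for infinitely many $k$. Along a subsequence, $x_k$ and $y_k$ converge, and they have the same limit $x$ because $\ph_0$ is injective. In a $\Ccal^1$ chart of $M$ at $x$ whose image is a ball or a half-ball, and a chart of $N$ at $\ph_0(x)$,
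$$
0=\Big(\int_0^1D\ph_k\big(y_k+t(x_k-y_k)\big)\,dt\Big)(x_k-y_k).
$$
This is impossible for large $k$, since the matrix tends to the invertible matrix $D\ph_0(x)$. The claim follows.

Decrease $\de_2$ so that $\de_2<\de$ and $\mu(\de_2)<\kappa$, and put $\ep_2:=\frac12\de_2(\kappa-\mu(\de_2))\in(0,\ep_1)$. If $\|f_0\|_Y<\ep_2$, then $\de_2$ also satisfies \eqref{d1}. The balls $B_X(\de_1)$ and $B_X(\de_2)$ are nested and each contains exactly one zero of $\Acal$. These zeros coincide, so $\xi\in B_X(\de_2)$.
\end{proof}

\begin{remark}
(a) The conclusions, the constant $\ep_1$ and the admissible radii $\de_1$ are those of \cite[Theorem 9.2]{GLM}. The iteration $\xi_{k+1}=\Phi[\xi_k]=\xi_k-\Acal'[0]^{-1}\Acal[\xi_k]$, started at $0$, is the modified Newton method used there.

(b) The bound assumed in \cite{GLM} is $\|f'\|_{\Lcal(H^1,L^2)}\leq C_A/C_K$. It implies \eqref{small} when $C_0<1$, and it always does so once $C_K$ is replaced by $C_K^2$. The injectivity of $\Alin$ is part of conclusion (a), so no weaker hypothesis on $f'$ than ours is possible.

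(c) The regularity assumed in \cite{GLM} is \eqref{reg} without the conditions on $\pa_u\Sigma$ and $\pa_uf$.
\end{remark}

\section{Concluding remarks}
\label{s6}

This section justifies the two changes of hypotheses. It plays no part in the proof of Theorem \ref{main}. In the examples, $N=\Rbb$, $M=[0,2\pi]$, $\ph_0(x)=x$, $\Sigma=\Sigma(E)$ with $\Sigma'(0)=C_A=1$, and the force derives from the potential $\int_M\Theta(\xi)\,dx$. With $\theta:=\Theta'$ and $E=\xi'+\frac12\xi'^2$, formula \eqref{bil} reads
$$
\Acal[\xi]=(1+\xi')\Big\{\big((1+\xi')\Sigma(E)\big)'+\theta(\xi)\Big\}.
$$
Wirtinger's inequality gives $C_0=2$ and $C_K=\sqrt5$.

\medskip\noindent\emph{The bound on $f'$.}
Take $\Sigma(E)=E$ and $\theta(s)=s/4$. All the data are smooth, and $\|f'\|_{\Lcal(H^1,L^2)}\leq\frac14<C_A/C_K$, so the hypotheses of \cite{GLM} hold. Yet $\Alin\xi=\xi''+\xi/4$ vanishes on $\sin(x/2)\in X$. The norm of $f'$ on $H^1_0$ is here exactly $C_A/(C_0C_K)$, so the constant in \eqref{small} cannot be improved in general.

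\medskip\noindent\emph{The regularity of the laws.}
Take $\Sigma(E)=E$ and $\theta(s)=s^2\rho(s)$, where $\rho\in\Ccal^m$ has a nowhere differentiable $m$-th derivative. The hypotheses of \cite{GLM} hold with $f'=0$, but $\theta$ is of class $W^{m+1,p}$ on no interval. Choose $\xi,\eta\in X$, with $\xi$ arbitrarily small, such that on some interval $I$ the field $\xi$ is affine and non-constant and $\eta=1$. On $I$,
$$
\Acal[\xi+t\eta]-\Acal[\xi]=(1+\xi')\big(\theta(\xi+t)-\theta(\xi)\big).
$$
If this were $O(t)$ in $W^{m,p}(I)$, the difference quotient criterion would give $\theta\in W^{m+1,p}$ on an interval. So $\Acal$ is differentiable on no ball $B_X(r)$.

The same failure occurs if $\theta=0$ and $\Sigma\in\Ccal^{m+1}$ is of class $W^{m+2,p}$ on no interval. Then $\Acal[\xi]=\psi(\xi')\xi''$, where $\psi(\xi')=(1+\xi')\Sigma(E)+(1+\xi')^3\Sigma'(E)$ is of class $W^{m+1,p}$ on no interval near $0$. It suffices to take $\xi'$ affine and non-constant, and $\eta'=1$, on $I$. Thus neither of the two added conditions in \eqref{reg} can be omitted from part (a), on which the definition of $\ep_1$ depends.

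\medskip\noindent\emph{What remains true without the additional derivative.}
Let $m\geq1$. Keep \eqref{ell} and \eqref{small}, but drop the conditions on $\pa_u\Sigma$ and $\pa_uf$ from \eqref{reg}. Choose $q>p$ with $\frac1p-\frac1n<\frac1q<\frac mn$. Then $Y\subset W^{m-1,q}$, and all the hypotheses of Theorem \ref{main} hold with $(m-1,q)$ in place of $(m,p)$. For small $\|f_0\|_Y$ we thus obtain a solution that is unique in a small ball of $X_1:=W^{m+1,q}\cap W^{1,q}_0\supset X$ and satisfies conclusion (c).

This solution lies in $X$ if $A\in\Ccal^{m+1}$ and $f'$ has $\Ccal^m$ coefficients, as is required by the linear theorem \cite[Theorem 8.1(b)]{GLM} on which the original proof relies. Indeed, $\Alin:X\to Y$ is then an isomorphism by Proposition \ref{lin}. Locally $\Rcal[\xi]=\tilde a(x,u)\pa u+\tilde b(x,u)$, where $\tilde a$ and $\tilde b$ are of class $\Ccal^m$ and vanish at $u=0$. The argument following \eqref{term}, with $(m,q)$ in place of $(k,p)$, shows that $\tilde a(\cdot,u)$ and $\tilde b(\cdot,u)$ tend to $0$ in $W^{m,q}$ as $\xi\to0$ in $X_1$. Since $q>p$ and $mq>n$, the Sobolev and H\"older inequalities show that the product $W^{m,q}\times W^{m,p}\to W^{m,p}$ is bounded. Hence
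$$
\|\Phi[\xi]\|_X\leq\|(\Alin)^{-1}f_0\|_X+\tfrac12\big(1+\|\xi\|_X\big)
$$
for all $\xi\in X$ in a sufficiently small ball of $X_1$. For small $\|f_0\|_Y$, the iterates $\Phi^k[0]$ stay in this ball and converge in $X_1$. They are bounded in the reflexive space $X$, so their limit belongs to $X$.

When $m=0$, the original hypotheses allow a force law that is merely continuous, and we make no claim without \eqref{reg}.

\end{document}
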